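\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{dfn}[subsubsection]{Definition}

\title{Approximation by polyhedral isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every short map from a compact $n$-dimensional Euclidean
polyhedron to $\RR^{2n+1}$ is a uniform limit of piecewise linear isometric
embeddings. The dimension $2n+1$ is optimal and improves on Minemyer's
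$3n$. We also show that a polyhedron with a piecewise linear embedding in
$\RR^q$, where $q>n$, has an isometric one in $\RR^{q+1}$. For instance,
every polyhedral metric on the standard $n$-sphere is realized in
$\RR^{n+2}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
We prove a piecewise linear (PL) version of Nash's $C^1$ embedding theorem,
for polyhedra of any dimension and with any singularities.

\begin{theointro}\label{theo:main}
Let $P$ be a compact Euclidean polyhedron of dimension $n$ and let $q>n$.
Let $f:P\to\RR^{q+1}$ be a short PL embedding whose composition with the
projection $\RR^{q+1}\to\RR^q$ is locally injective. Then $f$ is a uniform
limit of PL isometric embeddings $P\to\RR^{q+1}$.
\end{theointro}

For $q\geq 2n$ the two injectivity assumptions hold generically, which
gives the first corollary.

\begin{corintro}\label{cor:generic}
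Let $P$ be a compact Euclidean polyhedron of dimension $n\geq1$ and let
$N\geq 2n+1$. Every short map $P\to\RR^N$ is a uniform limit of PL
isometric embeddings.
\end{corintro}

Minemyer~\cite{Mi} proved this for $N\geq 3n$ and set $2n+1$ as the goal.
He reached $2n+1$ with embeddings that are not required to be PL.
Corollary~\ref{cor:generic} settles his problem for compact polyhedra. The
bound is sharp, since the van Kampen--Flores complexes do not embed in
$\RR^{2n}$. When the topology of $P$ is simpler, the dimension drops
accordingly.

\begin{corintro}\label{cor:codim}
If a compact Euclidean polyhedron of dimension $n$ has a PL embedding in
$\RR^q$, with $q>n$, then it has a PL isometric embedding in $\RR^{q+1}$.
In particular, every polyhedral metric on the standard PL sphere or torus
of dimension $n$ is induced by a PL embedding in $\RR^{n+2}$.
\end{corintro}

Thus, for a closed PL manifold, prescribing the metric costs at most one
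dimension.

\subsection{Some motivations on piecewise linear isometric embeddings}
The theorem of Nash~\cite{Na} and Kuiper~\cite{Ku} produces $C^1$ isometric
embeddings through infinitely many corrections. A PL map has finitely many
faces, so the metric error has to be removed exactly, in finitely many
steps. The earlier work closest to ours is the following.
\begin{enumerate}
\item If injectivity is not required, $P$ can be folded into $\RR^n$. This
is due to Zalgaller~\cite{Za} in low dimensions and to Krat~\cite{Kr} in
general, in answer to a question of Gromov~\cite{Gr}. Akopyan~\cite{Ak}
showed that such maps approximate all short maps. A basic tool in this
subject is the extension theorem of Brehm~\cite{Br}.
\item Burago and Zalgaller~\cite{BZ} embedded all orientable polyhedral
surfaces in $\RR^3$. For flat $2$-tori, very economical models are now
available~\cite{LT,DLST}. Saucan~\cite{Sa} discusses why the method
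of~\cite{BZ} does not extend directly to higher dimensions.
\item Minemyer~\cite{Mi} uses $2n$ coordinates to make the map locally
injective, and $n$ more to absorb the metric error by Akopyan's theorem.
In Theorem~\ref{theo:main}, one coordinate replaces these $n$.
\end{enumerate}
We do need this extra coordinate, and we make no claim about embeddings of
codimension one.

The plan of the proof resembles Rollin's polyhedral approximation of
isotropic tori~\cite{Ro}, which builds on~\cite{JRT}. There, a smooth
solution is sampled at a small scale and corrected, and each cell is filled
with a pyramid that solves the equation exactly. The apex is given by linear
equations. An estimate on the rescaled pyramids shows that the whole
modification is $C^1$-small, so that it preserves embeddings. We carry out
similar steps for the isometry equation.

Several ingredients are borrowed. The isometric pyramid is the
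inductive step of Brehm~\cite{Br}, and pleating a pyramid by reflections is
an idea of~\cite{BZ}. The uniform choice of generic apexes is in the spirit
of Thurston's jiggling~\cite{Th}. The approximate solutions use Kuiper's
corrugations and Gromov's device of nested cut-offs~\cite{Gr}. What we add
is a $C^1$-estimate for pyramids that fold a whole neighborhood of a
hypersurface, and an induction that uses such foldings to transport the
normal cones of $P$ along its singular strata.

\section{Background material}

\subsection{Basic definitions of polyhedral geometry}
A \emph{compact Euclidean polyhedron} $P$ is the space of a finite
simplicial complex $K$ whose simplices carry Euclidean metrics that agree
on common faces. A map on $P$ is \emph{short} if it is $1$-Lipschitz on
every simplex. It is \emph{PL isometric} if it is affine and distance
preserving on every simplex of some subdivision.

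A simplex $\sigma$ has an interior $\sigma^\circ$, an affine hull
$V_\sigma$ and a \emph{normal cone} $\cN_\sigma$. Near $\sigma^\circ$, the
polyhedron is the orthogonal product $\sigma^\circ\times\cN_\sigma$. The
simplices $\tau>\sigma$ cut $\cN_\sigma\setminus0$ into relatively open
convex cones $\tau_\sigma$, called \emph{strata}. Near $\tau_\sigma$ we
have
$$
\cN_\sigma=\tau_\sigma\times\cN_\tau,\qquad
\upsilon_\sigma=\tau_\sigma\times\upsilon_\tau\quad\mbox{for }\upsilon>\tau.
$$
We allow the empty simplex, of dimension $-1$, with $\cN_\emptyset=P$ and
$\tau_\emptyset=\tau^\circ$. \emph{Homogeneous} means positively
homogeneous of degree one.

\subsection{Foldings and pyramids}
Let $X$ be a Euclidean space or a round sphere. A \emph{folding} is a
continuous map from an open subset of $X$ to $X$ such that, locally, its
value at each point is given by one of finitely many isometries of $X$.
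These isometries are its \emph{pieces}. Two distinct isometries agree only
inside a hyperplane, so a folding is PL and preserves the lengths of
curves. Composing with a folding preserves PL isometric maps.

\begin{lemma}[cf.~\cite{Br}]\label{lemma:pyramid}
Let $\Psi$ be a folding with finitely many pieces, none of which maps $a$
to $b$. For $\theta$ in an open set of directions at $a$, let $I_\theta$ be
a compact arc of the open minimizing geodesic ray from $a$ in the direction
$\theta$. Assume that $I_\theta$ depends continuously on $\theta$, lies in
the domain of $\Psi$, and that
$$
d(\Psi(p),b)-d(p,a)
$$
is positive at its near end and negative at its far end. Then this function
has a unique zero $p(\theta)\in I_\theta$, which is continuous in $\theta$.

The map that sends each segment $[a,p(\theta)]$ isometrically onto
$[b,\Psi(p(\theta))]$ is continuous. Its pieces are the isometries
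$s_g\circ g$, where $g$ is a piece of $\Psi$ and $s_g$ is the reflection
exchanging $g(a)$ and $b$.
\end{lemma}
\begin{proof}
The function is nonincreasing along $I_\theta$, so its zeros form an
interval. A zero where $\Psi=g$ lies on the bisector of $a$ and
$g^{-1}(b)$, which the ray meets at most once. Hence the interval is a
point, and continuity follows. At such a zero $p$, the point $g(p)$ is
equidistant from $g(a)$ and $b$. Thus $s_g\circ g$ maps $a$ to $b$ and $p$
to $\Psi(p)$.
\end{proof}

We call this map the \emph{pyramid} with apex $a\mapsto b$ and \emph{base}
$\{p(\theta)\}$. As in~\cite{Ro}, the condition linking the apex and the
base is linear on each piece. Here we choose the apex and solve for the
base.

\subsection{An ambient form of the Nash--Kuiper technique}
We use two classical facts~\cite{Na,Ku}; see also~\cite{CDS}.
\begin{itemize}
\item On a compact subset of $\RR^k$, a smooth metric is a finite sum of
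terms $a^2d\ell^2$, with $a\geq 0$ smooth and $\ell$ linear.
\item There is a smooth map $\Gamma:[0,s_*]\times\RR\to\RR^2$, periodic in
the second variable $u$, with $\Gamma(0,\cdot)=0$ and
$|(1,0)+\partial_u\Gamma(s,u)|^2=1+s^2$. We take $s_*>0$ so small that
$|\partial_u\Gamma|<1$.
\end{itemize}
We need to control the metric in the normal directions as well, so we prove
the following variant.

\begin{prop}\label{prop:ambient}
Let $g,\bar g$ be Riemannian metrics on a manifold $M$. Let
$\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_s$, where each $\Sigma_j$ is a
submanifold of positive codimension diffeomorphic to a Euclidean space, and
each $\Sigma_1\cup\dots\cup\Sigma_j$ is compact. Assume that $g<\bar g$ at
the points of $\Sigma$. For every $\eta\in(0,1)$, there is a diffeomorphism
$\theta$, isotopic and arbitrarily $C^0$-close to the identity, such that
\begin{equation}\label{eq:ambient}
(1-\eta)\bar g<\theta^*g<\bar g\quad\mbox{on }T_pM,\mbox{ for all }p\in\Sigma.
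\end{equation}
\end{prop}
\begin{proof}
We may assume that $g<\bar g$ everywhere. We repeatedly replace $g$ by its
pull-back under a compactly supported diffeomorphism, keeping this
inequality. Suppose that $g$ satisfies~\eqref{eq:ambient} along $\Sigma_i$
for $i<j$. Then it does so along $S=\Sigma_j$ outside a compact set $S_0$.
The moves below are supported in arbitrarily thin neighborhoods of compact
subsets of $S$, away from the earlier strata. Let $(x,y)$ be $g$-normal
tubular coordinates along $S=\{y=0\}$, and let $\chi$ be a cut-off function
equal to $1$ near $0$.

\emph{Normal move.} Let $A_u$ be a path of automorphisms of $TM|_S$ with
$A_0=\id$ and $A_u^*g<\bar g$, equal to the identity on $TS$ and outside a
compact set. Then $A_1$ is the differential along $S$ of a diffeomorphism
that fixes $S$ and keeps $g<\bar g$. Indeed, subdivide the path so that each
$B=A_{u_i}^{-1}A_{u_{i+1}}$ is close to the identity. The map
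$$
(x,y)\mapsto(x,y)+\chi(|y|/r)\,(B(x)-\id)(0,y)
$$
is $C^1$-close to the identity, uniformly for small $r$. Compose these maps,
taking each $r$ so small that the differential of the previous composition
is close to $A_{u_i}$ on the new support.

\emph{Tangential move.} Suppose that $g+a^2d\ell^2<\bar g$ on $TS$, where
$a$ has compact support and $a|d\ell|\leq s_*$. Let $e_1$ be the unit
gradient of $\ell$ in $S$ and $e_2$ a unit normal field, both for $g$. Put
$$
w=\frac{1}{N|d\ell|}\sum_{i=1}^2\Gamma^i(a|d\ell|,N\ell)\,e_i,\qquad
\theta_1(x,y)=(x,y)+\chi(|y|/r)\,w(x).
$$
For $N\gg1/r$, this map is $C^0$-close to the identity and has positive
Jacobian, as does its linear homotopy to the identity. So it is a
diffeomorphism. On $TS$ we have $\theta_1^*g=g+a^2d\ell^2+\cO(N^{-1})$. On
the support, up to errors that are small with $r$ and $1/N$, the image of a
vector $\xi$ parallel to $S$ is a convex combination of $\xi$ and
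$\xi+dw(\xi)$. Its $g$-norm is therefore at most $(1-c)|\xi|_{\bar g}$, for
a fixed $c>0$. Moreover, $d\theta_1$ is uniformly bounded.

Let $\theta_0$ be a normal move that multiplies the $\bar g$-normal space by
a small factor $\mu$ near the support of $a$. Choose $\mu$, then $r$, then
$N$. The preceding bounds give $(\theta_1\circ\theta_0)^*g<\bar g$
everywhere, and the metric on $TS$ has increased by $a^2d\ell^2$, up to an
arbitrarily small error.

Now let $\beta$ be a cut-off function on $S$ equal to $1$ on $S_0$. Write
$\beta^2(1-\eta/2)(\bar g-g)|_{TS}$ as a sum of small terms $a^2d\ell^2$ and
add them by tangential moves. Then~\eqref{eq:ambient} holds on $TS$.

Let $g_1$ be the orthogonal sum of $g$ on $TS$ and of $(1-\eta/2)\bar g$ on
the $\bar g$-normal space. It satisfies the bounds of~\eqref{eq:ambient}.
So does $g$ outside a compact set, and we patch the two metrics there. By
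the Gram--Schmidt process, $(1-u)g+ug_1=A_u^*g$ for a path $A_u$ as above.
A normal move completes the induction.
\end{proof}

\subsection{Overview of the construction}
The smooth map sampled in~\cite{Ro} is replaced here by an almost isometric
embedding of $P$ in a smooth hypersurface, with a conical structure along
every simplex. Put $E_\sigma=\RR^{q-\dim\sigma}$ for $\sigma\neq\emptyset$.

\begin{dfn}\label{dfn:system}
An \emph{$\eta$-system} consists of a smooth cooriented hypersurface
$E_\emptyset\subset\RR^{q+1}$, not necessarily closed, of topological
embeddings $\psi_\sigma:\cN_\sigma\to E_\sigma$ for all $\sigma$, and, for
$\sigma<\tau$, of germs along $\tau_\sigma\times0$ of smooth open
embeddings
$$
G_{\sigma\tau}:\tau_\sigma\times E_\tau\to E_\sigma.
$$
For $\sigma\neq\emptyset$, these maps are homogeneous and preserve norms.
We require that
\begin{enumerate}
\item[(S1)] $\psi_\sigma=G_{\sigma\tau}\circ(\id\times\psi_\tau)$ near
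$\tau_\sigma$;
\item[(S2)] $G_{\sigma\upsilon}=G_{\sigma\tau}\circ(\id\times G_{\tau\upsilon})$
as germs, at the points of $\upsilon_\sigma$ in some neighborhood of
$\tau_\sigma$;
\item[(S3)] along $\tau_\sigma$, the differential $dG_{\sigma\tau}$ is
$\eta$-close to a linear isometry.
\end{enumerate}
\end{dfn}

Such systems are built in \S\ref{sec:approx}. In \S\ref{sec:exact}, each
chart $G_{\sigma\tau}$ is replaced by a folding in one more dimension, with
the same relations. This relies on the estimates of \S\ref{sec:pyr} and
\S\ref{sec:glue}.

\section{Proofs}

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:generic}]
A short map $P\to\RR^N$, with $N\geq n$, is a uniform limit of short PL maps
\cite[Lemma 3.1]{Mi}. Contract such a map slightly and move the images of
its vertices into general position. It stays short. Two simplices have at
most $2n+2$ vertices in total, so the map is an embedding. Two simplices
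with a common vertex have at most $2n+1$, so the projection to $\RR^{N-1}$
is locally injective. Theorem~\ref{theo:main} applies with $q=N-1$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:codim}]
Scale the embedding until it is short, and apply Theorem~\ref{theo:main} to
the resulting map into $\RR^q\times0$.
\end{proof}

\subsection{Pyramid estimates}\label{sec:pyr}
Let $X$ have dimension $m+1\geq2$ and curvature $\kappa\in[0,10^{-4}]$. We
use gnomonic coordinates $(x,t)\in\RR^m\times\RR$ centered at a point $o$.
Geodesics are straight, the distance to $o$ is an increasing function of the
Euclidean norm, and the isometries fixing $o$ are the orthogonal linear
maps. An isometry is \emph{horizontal} if it preserves $\{t=0\}$. We write
$R(x,t)=(x,-t)$, and $B_r$ for the open ball of radius $r$ in $\RR^m$.

A slope of order $\epsilon$ causes a contraction of order $\epsilon^2$. We
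therefore put
$$
[x;v,z]=(x+\epsilon^2v,\ \epsilon z),
$$
and call $z$ the \emph{height} of this point. The isometry
$$
U_h(x,t)=\frac{\big(x\sqrt{1+\kappa\epsilon^2h^2},\ t+\epsilon h\big)}
{1-\kappa\epsilon ht}
$$
satisfies, for bounded $x,v,z,h$,
\begin{equation}\label{eq:U}
U_h[x;v,z]=[x;v+\cO(\kappa),z+h+\cO(\kappa)].
\end{equation}
The \emph{zigzag} $Z_c$ folds the chart onto the slab $|t|\leq c\epsilon$ by
successive reflections in its two walls. It is the identity on the slab. On
a region of bounded height it has $\cO(1/c)$ pieces, of the form $U_h$ or
$U_hR$ with $h$ bounded. By~\eqref{eq:U}, it changes $v$ by $\cO(\kappa)$.

An isometry $g$ has \emph{size} at most $C$ if $g(x,0)=[x;v,z]$ with
$|v|,|z|\leq C$, for all $|x|\leq1$.

\begin{lemma}\label{lemma:size}
For every $C$ there is $C'$ such that the following holds for
$\epsilon\leq1/C'$, $|x|\leq10$ and $|v|,|z|,|v'|,|z'|\leq C$.
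\begin{enumerate}
\item An isometry $g$ of size at most $C$ is $C'\epsilon$-close to $\id$ or
to $R$. If $g[x;v,z]=[x;\tilde v,\tilde z]$, then $(\tilde v,\tilde z)$ is
bounded by $C'$ and is a $C'$-Lipschitz function of $(v,z)$.
\item The product of two such isometries has size at most $C'$. So do their
inverses, and their conjugates by horizontal isometries that move $o$ by at
most $10$.
\item If $|z-z'|\geq1/C$, the reflection exchanging $[x;v,z]$ and
$[x;v',z']$ has size at most $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In homogeneous coordinates $(x_0,x,t)$, an isometry is a matrix preserving
$x_0^2/\kappa+|x|^2+t^2$, or an affine isometry if $\kappa=0$. A bound on the
size controls its first $m+1$ columns, and the last column is their unit
normal. So bounded size is equivalent to the following condition, possibly
after composing with $R$: the matrix differs from the identity by
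$\cO(\epsilon)$ in the off-diagonal entries of the last row and column, and
by $\cO(\epsilon^2)$ elsewhere. This gives (1) and (2). In (3), the mirror
has an equation $t=\epsilon l(x)$, where $l$ is affine with bounded
coefficients, and its reflection has this form.
\end{proof}

\begin{dfn}
A \emph{$(\delta,C)$-folding} over an open set $D\subset B_{10}$ is a
folding $\Phi$ of $D\times(-\epsilon/C,\epsilon/C)$, with at most $C$
pieces, all of size at most $C$, such that
$$
\Phi(x,t)=[x;v,z],\qquad |v+x/2|\leq\delta,\quad |z|\leq\delta.
$$
A \emph{$(\delta,C)$-cone} over an open set $D\subset S^{m-1}$ is a
homogeneous folding $\Lambda$ of $\{x/|x|\in D,\ |t|<\epsilon|x|/C\}$, with
at most $C$ pieces, all linear and of size at most $C$, such that
$$
\Lambda(x,t)=[x;v,z],\qquad |v+x/2|\leq\delta|x|,\quad
\big|z+|x|\big|\leq\delta|x|.
$$
\end{dfn}

We say that a statement holds \emph{with uniform constants} when it is
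quantified as follows:
\begin{quote}
For every $\delta'>0$, and every value of the radius $\gamma$ or $r$ if one
appears, there is $\delta>0$ such that for every $C$ there is $C'$ for which
the statement holds whenever $\kappa\leq\delta$ and $\epsilon\leq1/C'$.
\end{quote}
Thus $\delta$ does not depend on $C$, and $C'$ does not depend on
$\epsilon$. We may always assume $C'\geq C\geq1/\delta$. In this subsection
and the next, the constants in $\cO(\cdot)$ depend only on $m$. A quantity
is \emph{controlled} if it is bounded in terms of $m$, the radius,
$\delta'$, $\delta$ and $C$. Two maps are compared on the thinner of their
domains.

\begin{prop}\label{prop:cone}
The following holds with uniform constants. Let $A\subset S^{m-1}$ be
closed. For every $(\delta,C)$-cone over the $\gamma$-neighborhood of $A$,
there is a $(\delta',C')$-cone over $S^{m-1}$ that agrees with it over $A$.
\end{prop}

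For $D\subset\RR^m$ open, let $D_\gamma$ be the set of centers of the closed
balls of radius $\gamma$ contained in $D$.

\begin{prop}\label{prop:local}
The following holds with uniform constants. For every $(\delta,C)$-folding
over $D\subset B_3$, there is a $(\delta',C')$-folding over
$D_\gamma\cup B_{1/2}$ that agrees with it over
$D_\gamma\setminus B_{3/2}$.
\end{prop}

The sets $A$ and $D$ may be empty, and we may assume $\gamma<1/10$. Both
propositions are proved by induction on $m$. Proposition~\ref{prop:cone} is
clear for $m=1$: over a point $\pm1\notin A$, use the rotation that takes
$(\pm1,0)$ to $(\pm\cos\epsilon,-\sin\epsilon)$. In this subsection we
deduce Proposition~\ref{prop:local} from Proposition~\ref{prop:cone} for the
same $m$. The induction is closed in \S\ref{sec:glue}. We first show how to
fill a very small hole.

\begin{lemma}\label{lemma:hole}
The following holds with uniform constants. Let $e\in\RR^m$ be a unit
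vector. For every $(\delta,C)$-folding $\Phi$ over
$B_{1/2}\cap\{|x-e/8|>\delta\}$, there is a $(\delta',C')$-folding over
$B_{1/2}$ that agrees with $\Phi$ for $|x|>1/3$.
\end{lemma}
\begin{proof}
Fix $\mu\ll\delta'$, then $\delta\ll\mu^2$. Write points as
$y=(x,\epsilon s)$, and put $\|y\|^2=|x|^2+s^2$. With $c=1/(2C)$, the
folding $\Phi\circ Z_c$ is defined for $\|y\|<0.4$ and $|x-e/8|>2\delta$.
The number and the sizes of its pieces $g$ are controlled. By the pigeonhole
principle, there is $h\in[1/4,1/4+\delta]$ whose distance to the heights of
all the points $g(o)$ has a controlled inverse.

Put $\Psi=U_{-h}\circ\Phi\circ Z_c$. Then
$\Psi(y)=[x;-x/2+\cO(\delta),-1/4+\cO(\delta)]$, so
$$
\epsilon^{-2}\big(|\Psi(y)|^2-|y|^2\big)=\tfrac1{16}-\|y\|^2+\cO(\delta).
$$
This changes sign in a shell $\|y\|=1/4+\cO(\delta)$. We apply
Lemma~\ref{lemma:pyramid} with apex $o\mapsto o$ to all the rays that avoid
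the hole inside this shell. The excluded directions are
$\cO(\delta)$-close, for $\|\cdot\|$, to one of the two points
$$
p=(e/2,\epsilon s_p),\qquad s_p=\pm\sqrt3/2 .
$$
Away from these two gaps, the pyramid extends to a homogeneous folding
\begin{equation}\label{eq:lambda}
\Lambda(y)=\big[x;\,-x/2+\cO(\delta)\|y\|,\,-\|y\|+\cO(\delta)\|y\|\big].
\end{equation}
Its pieces have controlled size, by Lemma~\ref{lemma:size} and the choice of
$h$.

We fill each gap with a second pyramid, in the unit sphere of $\RR^{m+1}$.
Choose $\nu\in[1-2\mu,1-\mu]$ such that the distance from $-\nu$ to the
heights of all the points $g(p)$, for $g$ a piece of $\Lambda$, has a
controlled inverse. Let $b$ be the point of height $-\nu$ above a positive
multiple of $e$ such that $|b|=|p|$. Then
$$
b=\big[e/2;\,(\tfrac34-\nu^2)e+\cO(\epsilon^2),\,-\nu\big],
$$
and \eqref{eq:lambda} gives
$$
\epsilon^{-2}\big(\langle y,p\rangle-\langle\Lambda(y),b\rangle\big)
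=(\nu^2-\tfrac12)\langle x,e\rangle+ss_p-\nu\|y\|+\cO(\delta)\|y\|.
$$
At $y=p$, the main term equals $(1-\nu)^2/2\geq\mu^2/2$. For $\|y\|=1$, it
equals $-\frac12\|y-p\|^2+\cO(\mu)$. So the left side is positive around the
gap, and negative when $\|y-p\|$ is a large fixed multiple of $\sqrt\mu$.

Lemma~\ref{lemma:pyramid} therefore applies with apex
$p/|p|\mapsto b/|b|$. It redefines $\Lambda$ on a narrow cone containing the
gap by
$$
\Lambda(y+\lambda p)=\Lambda(y)+\lambda b,
$$
for $y$ in the cone over the base and $\lambda\geq0$. The new pieces have
controlled size by the choice of $\nu$. Now $\Lambda$ is defined on all of
$\RR^{m+1}$, and~\eqref{eq:lambda} holds with $v=-x/2+\cO(\mu)\|y\|$ and
$z=\cO(\|y\|)$.

On the slab $|s|<c$, use $\Lambda$ inside the base of the first pyramid and
$\Psi$ outside. The two maps agree on the base, because its directions in
the slab are far from the gaps. Finally compose with
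$Z_{\delta'}\circ U_h$. This restores $\Phi$ outside the base, and gives
$|z|\leq\delta'$ and $|v+x/2|=\cO(\mu)\leq\delta'$ inside.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}, given
Proposition~\ref{prop:cone}]
Let $\Phi$ be the given folding. Choose $\delta_1$ much smaller than the
accuracy required by Lemma~\ref{lemma:hole}. Then choose $\delta$ much
smaller than $\gamma$, than $\delta_1$, and than the accuracy required by
Proposition~\ref{prop:cone} for the data $(\gamma/4,\delta_1)$.

As before, pick $h\in[1,1+\delta]$ away from the heights of the points
$g(o)$, for $g$ a piece of $\Phi$, and put $\Psi=U_{-h}\circ\Phi$. On the
slab over $D$,
$$
\epsilon^{-2}\big(|\Psi(x,t)|^2-|(x,t)|^2\big)=1-|x|^2+\cO(\delta).
$$
Let $A\subset S^{m-1}$ be the set of centers of open balls of radius
$3\gamma/4$ contained in $D$. Over the $\gamma/4$-neighborhood of $A$, apply
Lemma~\ref{lemma:pyramid} with apex $o\mapsto o$ to the arcs
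$1-\gamma/8\leq|x|\leq1+\gamma/8$ of the rays with
$|t|<\epsilon|x|/(2C)$. The base lies at $|x|=1+\cO(\delta)$, so the pyramid
is an $(\cO(\delta),C_1)$-cone, with $C_1$ controlled.
Proposition~\ref{prop:cone} gives a $(\delta_1,C_2)$-cone $\Lambda$ over
$S^{m-1}$ that agrees with it over $A$.

On a thin slab over $(D_\gamma\cup B_{0.9})\cap\{|x|>\delta_1\}$, use
$\Lambda$ for $|x|<1-\gamma/8$ and $\Psi$ for $|x|>1+\gamma/8$. At the
remaining points we have $x/|x|\in A$, and we use $\Lambda$ inside the base
and $\Psi$ outside. After composing with $Z_{\delta_1}\circ U_h$, we get an
$(\cO(\delta_1),C_3)$-folding, equal to $\Phi$ outside the base.

It remains to fill the hole $|x|\leq\delta_1$. Recenter the source at $-e/8$
and the target at $-(1-\epsilon^2/2)e/8$, by horizontal translations along
the geodesic directed by $e$. This leaves the model map $[x;-x/2,0]$
unchanged if $\kappa=0$, and changes its $v$-component by $\cO(\kappa)$ in
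general. So Lemma~\ref{lemma:hole} applies.
\end{proof}

\subsection{Gluing the pyramids}\label{sec:glue}
A \emph{framed set} is a compact set $Y\subset X$ with two isometries
$S_a,T_a$ of $X$ for each $a\in Y$, such that $S_a(o)=a$. No continuity in
$a$ is assumed. It is \emph{$(\delta,\zeta)$-coherent} if, whenever
$d(a,a')\leq5$, there is a horizontal isometry $W$ such that
\begin{itemize}
\item $S_a^{-1}S_{a'}$ is $\zeta$-close to $W$ on the ball of radius $10$;
\item if $|x|\leq1$ and $W(x,0)=(x',0)$, then
$T_a^{-1}T_{a'}[x;-x/2,0]=[x';v,z]$ with $|v+x'/2|,|z|\leq\delta$.
\end{itemize}
A folding $\Phi$ is \emph{$(r,\delta,C)$-adapted} at $a$ if
$T_a^{-1}\Phi S_a$ restricts to a $(\delta,C)$-folding over $B_r$. The set
$S_a(B_r\times(-\epsilon/C,\epsilon/C))$ is then called the \emph{box} of
$a$.

\begin{prop}\label{prop:glue}
The following holds with uniform constants, for $r\leq1/4$. Let $Y$ be
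$(\delta,\epsilon^2/C')$-coherent and let $A\subset Y$. Let $\Phi$ be a
folding that is $(r,\delta,C)$-adapted at all points of $Y$ within distance
$5$ of $A$. Then there is a folding that is $(r/2,\delta',C')$-adapted at
all points of $Y$ and agrees with $\Phi$ on the new boxes of the points of
$A$.
\end{prop}
\begin{proof}[Proof, given Proposition~\ref{prop:local}]
By coherence, $W^{-1}T_a^{-1}T_{a'}$ has size $\cO(1)$. By
Lemma~\ref{lemma:size}, passing from the frames at $a'$ to those at $a$
multiplies the accuracy by $\cO(1)$ and keeps the sizes controlled. The
error $\zeta$ is negligible compared with $\delta\epsilon^2$ and with the
thickness of the slabs.

Choose a maximal $1/8$-separated set of \emph{sites} in
$\{a\in Y:d(a,A)\geq4\}$. Color the sites so that two sites of the same color
are at distance at least $20$. The number $k$ of colors depends only on $m$.
Let $Y_j$ be the set of points of $Y$ within distance $5$ of $A$, or within
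distance $1/8$ of a site of color at most $j$. Put $\gamma=r/(10k)$ and
$r_j=r-5j\gamma$. We construct foldings $\Phi_j$ that are
$(r_j,\delta_j,C_j)$-adapted on $Y_j$, starting from $\Phi_0=\Phi$.

Let $a$ be a site of color $j$. Take a $\gamma$-net of controlled
cardinality in the set of points of $Y_{j-1}$ within distance $4$ of $a$.
Let $D$ be the intersection of $B_3$ with the union of the corresponding
discs $W(B_{r_{j-1}-\gamma})$. Then $T_a^{-1}\Phi_{j-1}S_a$ is a folding
over $D$ with accuracy $\cO(\delta_{j-1})$ and a controlled constant. Apply
Proposition~\ref{prop:local} to it.

If the new boxes have radius $r_j$ and are thin enough, those of the points
of $Y_j$ within distance $5/2$ of $a$ lie in the slab over
$D_\gamma\cup B_{1/2}$. On the union of all the new boxes, let $\Phi_j$ be
the modified folding within distance $2$ of a site of color $j$, and
$\Phi_{j-1}$ elsewhere. The definitions match because nothing changes
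outside $B_{3/2}$. The boxes of the points of $A$ are not affected.

Since $Y_k=Y$ and $r_k=r/2$, it remains to fix the constants. The accuracies
are chosen backwards from $\delta_k=\delta'$, and then the $C_j$ are chosen
forwards from $C_0=C$.
\end{proof}

Our framed sets are obtained by sampling at a small scale. Let $X_1$ be
$\RR^{m+1}$ or the unit sphere $S^{m+1}$, and let $Y\subset X_1$ be compact.
Suppose that each $a\in Y$ comes with an isometry $J_a$ of $X_1$ and a unit
vector $\nu_a$ at $\psi(a)=J_a(a)$. In the spherical case we assume that
$\psi(a)$ lies on the equator and that $\nu_a$ is the vertical unit vector
$\nu$. Define
$$
\lambda_\epsilon(p)=p\cos\epsilon\quad\mbox{in }\RR^{m+1},\qquad
\lambda_\epsilon(p)=p\cos\epsilon-\nu\sin\epsilon\quad\mbox{on the equator}.
$$
Let $M_a$ be the translation, or the rotation of the plane $(\psi(a),\nu)$,
that takes $\psi(a)$ to $\lambda_\epsilon(\psi(a))$. Let $Q_a$ be an isometry
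taking $o$ to $\psi(a)$ and $\partial_t$ to $\nu_a$. Put
\begin{equation}\label{eq:frames}
S_a=J_a^{-1}Q_a,\qquad T_a=M_aQ_a .
\end{equation}
After multiplying all distances by $1/\rho$, this is a framed set, called
the \emph{sample at scale $\rho$}.

\begin{proof}[Proof of Proposition~\ref{prop:cone} for $m+1$, given
Proposition~\ref{prop:glue} for $m$]
We identify a homogeneous folding of $\RR^{m+2}$ with its restriction to
$S^{m+1}$. Take for $Y$ the equator, with $J_a=\id$. In the sample at scale
$\rho$, the point of $Y$ at angle $s$ from $a$ in the direction $u$ has
coordinate $x=\rho^{-1}u\tan s$. In the frame $T_a$, its image under
$\lambda_\epsilon$ is
$$
\frac{\big(u\cos\epsilon\sin s,\ \sin\epsilon\cos\epsilon\,(\cos s-1)\big)}
{\rho\,\big(\cos s+\sin^2\epsilon\,(1-\cos s)\big)}
=\big[x;\,-x/2+\cO(\rho^2+\epsilon^2),\,\cO(\rho)\big]
$$
for $|x|\leq10$. Hence the sample is $(\cO(\rho),0)$-coherent for
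$\epsilon\leq\rho$, and its curvature is $\rho^2$.

Let $\delta_1$ be the accuracy required by Proposition~\ref{prop:glue} for
$r=1/4$ and a final accuracy much smaller than $\delta'$. Choose
$\rho\ll\min(\gamma,\delta_1)$ and $\delta\ll\rho\delta_1$. By the formula
above, the given cone is $(1/4,\delta_1,C_1)$-adapted within rescaled
distance $5$ of $A$, with $C_1$ controlled. Apply
Proposition~\ref{prop:glue}. Since $\rho$ does not depend on $\epsilon$, the
total number of pieces, their sizes at the original scale and the inverse
thickness of the band, in units of $\epsilon$, are controlled. The result is
the required cone.
\end{proof}

This closes the induction, so Propositions~\ref{prop:cone},
\ref{prop:local} and~\ref{prop:glue} hold for every $m$. For the samples
used later, $\rho$ may depend on $\epsilon$.

\begin{lemma}\label{lemma:sample}
Suppose that, for all sufficiently close $a,a'\in Y$, the linear parts of
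$J_a$ and $J_{a'}$ differ by at most $\alpha$, that
$|\nu_a-\nu_{a'}|\leq\alpha$, and that
$$
|J_a(a')-\psi(a')|+|\langle\psi(a')-\psi(a),\nu_a\rangle|\leq\alpha|a-a'|.
$$
For fixed $\epsilon,\alpha>0$ and small enough $\rho$, the sample at scale
$\rho$ is $(\cO(\alpha\epsilon^{-2}+\epsilon^2),\cO(\alpha))$-coherent.
\end{lemma}
\begin{proof}
After rescaling, the curvature tends to $0$ with $\rho$. By assumption,
$Q_a^{-1}Q_{a'}$ is $\cO(\alpha)$-close to a horizontal isometry $W$, and
$J_aJ_{a'}^{-1}$ is $\cO(\alpha)$-close to the identity near $\psi(a)$. This
gives the first condition. Up to an error that tends to $0$ with $\rho$, the
map $M_a^{-1}M_{a'}$ is the translation by
$(\cos\epsilon-1)(\psi(a')-\psi(a))$. Therefore
$$
T_a^{-1}T_{a'}[x;-x/2,0]=(1-\epsilon^2/2)\,W(x,0)+\cO(\alpha+\epsilon^4),
$$
which is the second condition.
\end{proof}

\subsection{Approximate solutions}\label{sec:approx}
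Let $f$ be as in Theorem~\ref{theo:main}. After a slight contraction, we may
assume that its Lipschitz constant on the simplices is less than some
$L<1$. We fix a triangulation $K$ on whose simplices $f$ is affine.

\begin{prop}\label{prop:approx}
For every $\eta>0$, there is an $\eta$-system with
$|\psi_\emptyset-f|\leq\eta$.
\end{prop}
\begin{proof}
Let $f':P\to\RR^q$ be the projection of $f$. Choose $d_0>0$ such that $f'$
separates points at distance at most $2d_0$. For small $c_0>0$, the conditions
$d(y,y')\leq2d_0$ and $|f'(y)-f'(y')|<2c_0$ imply $d(y,y')<d_0$. Take the pairs
$(y,p)\in P\times\RR^q$ with $|p-f'(y)|<c_0$, and identify $(y,p)$ with
$(y',p)$ when $d(y,y')<d_0$. This gives a flat manifold $M$ containing $P$,
and a local isometry $\pi:M\to\RR^q$ extending $f'$. We regard $f$ as a map
to $M\times\RR$, and call the component in $M$ \emph{horizontal}.

We deform $f$ by treating the simplices in decreasing order of dimension.
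Just before those of dimension $k$ are treated, we have a map
$\psi:P\to M\times\RR$ with the following properties.
\begin{enumerate}
\item[(i)] The horizontal part of $\psi$ is injective, and $\psi=f$ on the
$k$-skeleton.
\item[(ii)] For $\dim\tau>k$, the maps $\psi_\tau$ and $G_{\tau\upsilon}$
are defined and satisfy (S1)--(S3). There are also smooth germs
$G_\tau:\tau^\circ\times E_\tau\to M\times\RR$, whose horizontal parts are
open embeddings, such that $\psi$ and the $G_\tau$ satisfy (S1) and (S2) in
the roles of $\psi_\emptyset$ and $G_{\emptyset\tau}$.
\item[(iii)] $\sup_{\tau^\circ}\|dG_\tau\|<L$.
\item[(iv)] If $\dim\sigma\leq k$, then near each point of $\sigma^\circ$
the maps $\psi$ and $G_\tau$ commute with the dilations centered on
$V_\sigma$.
\end{enumerate}
For $k=n$ we take $\psi=f$. Each stage will multiply the tolerance in (S3)
by a bounded factor, add an arbitrarily small error to it, and move $\psi$
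arbitrarily little.

\emph{Step 1: the normal cone.} Let $\dim\sigma=k$. Near $\sigma$, choose
affine coordinates $(x,\xi,t)\in V_\sigma\times E_\sigma\times\RR$ on
$M\times\RR$, in which $f|_\sigma$ is the inclusion of the first factor and
$(x,\xi)$ are coordinates on $M$. By (iv), near $\sigma^\circ$,
\begin{equation}\label{eq:conical}
\psi(x,y)=x+b(y)+c(y),\qquad G_\tau(x,w)=x+b_\tau(w)+c_\tau(w),
\end{equation}
for $y\in\cN_\sigma$ and $w\in\tau_\sigma\times E_\tau$. Here $c,c_\tau$ are
the $\xi$-components, $b,b_\tau$ have values in the $(x,t)$-directions, and
all four maps are homogeneous. By (i) and (ii), $c$ is an embedding and the
$c_\tau$ are germs of open embeddings.

By (S2), and since the $G_{\tau\upsilon}$ preserve norms, the germs
$b_\tau\circ c_\tau^{-1}$ and $|c_\tau^{-1}|$ fit together along
$c(\cN_\sigma)\setminus0$. They are therefore the germs of smooth
homogeneous functions $\beta$ and $r>0$ on $E_\sigma\setminus0$. Put
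$\Theta'(\xi)=r(\xi)\xi/|\xi|$, so that the charts $\Theta'\circ c_\tau$
preserve norms.

Let $\Sigma$ be the intersection of $c(\cN_\sigma)$ with the unit sphere of
$E_\sigma$. Its strata have positive codimension because $q>n$. Each chart
$\Theta'\circ c_\tau$ transports the round metric to a neighborhood of its
stratum. By (S2) and (S3), near a point of $\Sigma$, the metric of its own
chart almost agrees with the metrics of the higher strata along these
strata. A partition of unity gives one metric $\bar g$ on the sphere that
almost agrees with each transported metric along its stratum.

Since $\Sigma$ misses a point, a conformal map contracts it as much as we
like. Apply Proposition~\ref{prop:ambient} to $\bar g$ and to the pull-back
of the round metric by this map. We get a diffeomorphism of the sphere,
isotopic to the identity, that is almost isometric along $\Sigma$ from
$\bar g$ to the round metric. Extend it homogeneously, precompose with
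$\Theta'$, and call the result $\Theta$. Then
$$
\psi_\sigma=\Theta\circ c,\qquad G_{\sigma\tau}=\Theta\circ c_\tau
$$
satisfy (S1)--(S3). Let $\Theta_u$ be a path of homogeneous diffeomorphisms
of $E_\sigma\setminus0$ from $\id$ to $\Theta$.

\emph{Step 2: a path of short maps.} Consider the homeomorphisms
\begin{align*}
(x,\xi,t)&\mapsto(x,0,t)-(1-s)\beta(\xi)+s\xi, &&s\mbox{ from }1\mbox{ to }s_0,\\
(x,\xi,t)&\mapsto(x,0,t)-(1-s_0+us_0)\beta(\xi)+s_0\Theta_u(\xi),
&&u\mbox{ from }0\mbox{ to }1.
\end{align*}
They form a path $\Psi$ that starts at the identity. In the first part,
$\Psi\circ G_\tau(x,w)=G_\tau(x,sw)$, so (iii) persists. In the second part,
$\Psi\circ G_\tau$ is $x$ plus a term whose differential is $\cO(s_0)$, so
(iii) persists for small $s_0$. The path ends with
$$
\Psi\circ G_\tau=G_\sigma\circ(\id\times G_{\sigma\tau}),\qquad
\mbox{where }G_\sigma(x,\xi)=(x,s_0\xi,0).
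$$
The chart $G_\sigma$ satisfies (iii) and (iv) as well.

\emph{Step 3: localization.} Let $d(x)$ be a regularized minimum of the
barycentric coordinates of $x\in\sigma^\circ$. By this we mean a smooth,
Lipschitz, homogeneous function of these coordinates that is comparable to
their minimum and independent of those exceeding twice the minimum. Near
each open face of $\sigma$, it is homogeneous for the dilations centered on
that face.

For small $e>0$, the region $|\xi|\leq e\,d(x)$ meets $\psi(P)$ only where
\eqref{eq:conical} holds. Otherwise there would be offending points with
$|\xi|/d(x)\to0$, accumulating on a proper open face of $\sigma$. By (iv) we
could dilate them away from that face and make them accumulate on a larger
one. After finitely many steps they would accumulate on $\sigma^\circ$,
which is impossible.

Subdivide the path into $\Psi_0,\Psi_1,\dots$ so finely that the homogeneous
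functions $\Delta_i(\xi)=\Psi_{i+1}\Psi_i^{-1}-\id$ have very small
Lipschitz constants. Put
$$
I_i=\id+\chi\Big(\frac{|\xi|}{e_i\,d(x)}\Big)\Delta_i(\xi),
$$
extended by the identity, where the cut-off function $\chi$ is supported in
$[0,1)$. The Lipschitz constant of $I_i-\id$ is small, uniformly in
$e_i\leq1$. So $I_i$ is a homeomorphism, and a diffeomorphism away from
$\sigma\times\RR$. It commutes with vertical translations, and near each
open proper face of $\sigma$ it commutes with the dilations centered on that
face.

Choose $e\gg e_0\gg e_1\gg\cdots$. Then the composition
$I=\cdots\circ I_1\circ I_0$ is locally of the form $I_i\circ\Psi_i$ away
from $\partial\sigma\times\RR$, and equals the end of the path near
$\sigma^\circ$. Replace $\psi$ and the previously defined $G_\tau$ by
$I\circ\psi$ and $I\circ G_\tau$. Once this is done for each $k$-simplex,
(i)--(iv) hold for $k-1$.

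\emph{Step 4: the hypersurface.} When all the vertices have been treated,
let $\Sigma\subset M$ be the horizontal image of $P$. As in Step~1, the
vertical parts of the $G_\tau$ define a smooth function $h$ near $\Sigma$,
and their horizontal parts are almost isometric for a single metric
$\bar g$. By (iii), the metric $g$ induced by the immersion
$(\pi,h):M\to\RR^{q+1}$ satisfies $g<\bar g$ along $\Sigma$, provided the
tolerance is small compared with $1-L$.

Let $\theta$ be given by Proposition~\ref{prop:ambient}. Define
$\psi_\emptyset$ and $G_{\emptyset\tau}$ by composing the horizontal parts
of $\psi$ and $G_\tau$ with $(\pi,h)\circ\theta$. All our deformations are
arbitrarily $C^0$-small. So $\psi_\emptyset$ separates nearby points,
because $\pi$ is injective on balls of a fixed radius near $P$, and it
separates distant points, because it is close to $f$. Hence $(\pi,h)$ embeds
a neighborhood of $\theta(\Sigma)$. Its image is $E_\emptyset$.
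\end{proof}

\subsection{Proof of the main theorem}\label{sec:exact}
\begin{prop}\label{prop:exact}
For every $\alpha>0$ there is $\eta>0$, depending only on $K$, $q$ and
$\alpha$, with the following property. For every $\eta$-system there is a PL
isometric map $F:P\to\RR^{q+1}$ such that $F\circ\psi_\emptyset^{-1}-\id$ is
$\alpha$-Lipschitz on $\psi_\emptyset(P)$, for the distance of $\RR^{q+1}$.
\end{prop}
\begin{proof}
Put $\hat E_\sigma=E_\sigma\times\RR$ for $\sigma\neq\emptyset$, and
$\hat E_\emptyset=\RR^{q+1}$. In both cases $E_\sigma$ is a hypersurface of
$\hat E_\sigma$, with unit normal $\nu$. Extend $dG_{\sigma\tau}$ to a
linear map $\hat dG_{\sigma\tau}$ by sending the vertical unit vector to
$\nu$. We construct PL isometric maps, and germs of foldings along
$\tau_\sigma$,
$$
F_\sigma:\cN_\sigma\to\hat E_\sigma,\qquad
\Phi_{\sigma\tau}:\tau_\sigma\times\hat E_\tau\to\hat E_\sigma .
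$$
They will be homogeneous for $\sigma\neq\emptyset$, will satisfy (S1) and
(S2) with $(F,\Phi)$ in place of $(\psi,G)$, and will obey two estimates:
\begin{enumerate}
\item[(a)] $F_\sigma\circ\psi_\sigma^{-1}-\id$ is $\alpha$-Lipschitz for the
distance of $\hat E_\sigma$;
\item[(b)] near each point of $\tau_\sigma$, the folding $\Phi_{\sigma\tau}$
has at most $N_k$ pieces, whose linear parts are $\alpha$-close to
$\hat dG_{\sigma\tau}$ or to $\hat dG_{\sigma\tau}\circ R$.
\end{enumerate}
We prove the following by decreasing induction on $k$:
\begin{quote}
There is a number $N_k$, depending only on $K$ and $q$, such that for every
$\alpha>0$ these objects exist for all $\sigma$ with $\dim\sigma\geq k$, as
soon as $\eta$ is small enough.
\end{quote}
There is nothing to do for a maximal simplex, and the case $k=-1$ gives the
proposition. Assume the statement for $k+1$, and apply it with a tolerance
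$\alpha_1\leq\alpha$, to be fixed in Step~2, and with $\eta\leq\alpha_1$.
Let $\dim\sigma=k$.

\emph{Step 1: charts and frames.} If $\sigma=\emptyset$, let $\Sigma=P$ and
$X_1=\RR^{q+1}$. Otherwise let $\Sigma$ and $X_1$ be the unit spheres of
$\cN_\sigma$ and $\hat E_\sigma$, and restrict all homogeneous maps to unit
spheres. Number the simplices $\tau_1,\dots,\tau_s>\sigma$ by increasing
dimension. Near the $i$-th stratum of $\Sigma$ we have the PL isometric map
$$
j_i=\id\times F_{\tau_i},
$$
with values in a copy of $X_1$. It is injective by (a). For $\tau_i<\tau_l$
we write $H_{il}=\id\times\Phi_{\tau_i\tau_l}$.

For $y$ near the $i$-th stratum, (S3) and (a) provide an isometry $J^i_y$
that takes $j_i(y)$ to $\psi_\sigma(y)$, and whose linear part is
$\cO(\alpha_1)$-close to $\hat dG_{\sigma\tau_i}$ at the point
$(\id\times\psi_{\tau_i})(y)$.

Choose successively compact sets $\Omega_i\subset\Sigma$, where $\Omega_i$
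is a thin neighborhood of the compact part of the $i$-th stratum not covered
by the interiors of the earlier ones. If they are thin enough, $\Omega_i$
meets only the strata of simplices containing $\tau_i$, and $\Omega_i$ meets
$\Omega_l$, for $i<l$, only if $\tau_i<\tau_l$. We can also arrange the
following properties, since they are open conditions that hold along the
strata by (S1), (S2) and (b).
\begin{itemize}
\item On $\Omega_i$, the isometries $J^i_y$ are defined and (S1) holds for
$\psi_\sigma$.
\item For $y\in\Omega_i\cap\Omega_l$ with $i<l$, we have
$j_i(y)=H_{il}(j_l(y))$. Near $j_l(y)$, the folding $H_{il}$ has at most
$N_{k+1}$ pieces. Their linear parts are $\cO(\alpha_1)$-close to that of
$(J_y^i)^{-1}J^l_y$, up to composition with $R$.
\item For $i<l<p$ we have $H_{ip}=H_{il}\circ H_{lp}$ near $j_p(y)$, whenever
$y\in\Omega_i\cap\Omega_l$ lies in $\Omega_p$ or in the $p$-th stratum.
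\end{itemize}

By (a) and the smoothness of the charts, the set $Y_i=j_i(\Omega_i)$, with
the isometries $J^i_y$ and the normals $\nu$, satisfies the assumptions of
Lemma~\ref{lemma:sample} with tolerance $\cO(\alpha_1)$. We sample all the
$Y_i$ at a common scale $\rho$. In~\eqref{eq:frames} we use the same $Q_y$
for all $i$. This gives frames $S^i_y$, and frames $T_y$ that do not depend
on $i$.

For small $\rho$, the folding $(S^i_y)^{-1}H_{il}S^l_y$ fixes $o$ and has at
most $N_{k+1}$ pieces on the unit ball, with linear parts
$\cO(\alpha_1)$-close to $\id$ or $R$. It changes $x$ by $\cO(\alpha_1)$ and
increases $|t|$ by at most $\cO(\alpha_1)$. Consequently, if
$\alpha_1\ll r\delta\epsilon^2/C$, we have the following rule:
\begin{itemize}
\item[$(*)$] if $\Phi$ is $(r,\delta,C)$-adapted at $j_i(y)$, then
$\Phi\circ H_{il}$ is $(r/2,2\delta,\tilde C)$-adapted at $j_l(y)$, where
$\tilde C$ depends only on $C$, $N_{k+1}$ and $q$.
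\end{itemize}

\emph{Step 2: the constants.} Put $r_l=4^{-l-1}$ and $\delta_s=1$. Choose
$\delta_{s-1},\dots,\delta_0$, in this order and decreasing, so that
$2\delta_{l-1}$ is an admissible initial accuracy in
Proposition~\ref{prop:glue} for the radius $r_{l-1}/2$ and the final
accuracy $\delta_l$. Starting from $C_0=1/\delta_0$, the rule $(*)$ and
Proposition~\ref{prop:glue} determine constants $C_1\leq\dots\leq C_s$. They
depend only on $K$ and $q$.

Next choose $\epsilon$ small in terms of $\alpha$ and $C_s$, and then
$\alpha_1\ll r_s\delta_0\epsilon^2/C_s$. These choices can be made for all
the $k$-simplices at once, and they do not depend on the system. The scale
$\rho$ is chosen last, after the system and the sets of Step~1. By
Lemma~\ref{lemma:sample}, the samples are coherent enough for all the
applications of Proposition~\ref{prop:glue} below.

\emph{Step 3: gluing.} Choose compact sets
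$\Omega_i=\Omega_i^0\supset\Omega_i^1\supset\dots\supset\Omega_i^s$, each in
the interior of the previous one, such that the interiors of the
$\Omega^s_i$ cover $\Sigma$. We construct foldings $\Phi_1,\dots,\Phi_s$ such
that $\Phi_l$ is $(r_l,\delta_l,C_l)$-adapted on $Y_l$ and
\begin{equation}\label{eq:compat}
\Phi_l=\Phi_i\circ H_{il}\quad\mbox{on the box of }j_l(y),
\mbox{ for }i<l\mbox{ and }y\in\Omega_i^l\cap\Omega_l .
\end{equation}
Suppose this is done for $l<p$. Put $A_i=j_p(\Omega^p_i\cap\Omega_p)$ for
$i<p$. If $\rho$ is small, the points of $Y_p$ within rescaled distance $6$
of $A_i$ come from $\Omega_i^{p-1}$. At those within distance $5$, the
folding $\Phi_i\circ H_{ip}$ is $(r_{p-1}/2,2\delta_{p-1},\tilde C)$-adapted,
by $(*)$.

These foldings agree where their boxes overlap. Indeed, suppose that a box
used for the index $i$ meets the box of a point $j_p(y)$ used for an index
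$l>i$. Then $y\in\Omega_i^{p-1}\cap\Omega_l$, and on the box of $j_p(y)$ we
have
$$
\Phi_l\circ H_{lp}=\Phi_i\circ H_{il}\circ H_{lp}=\Phi_i\circ H_{ip}.
$$
Proposition~\ref{prop:glue}, with $A=\bigcup_{i<p}A_i$, now gives $\Phi_p$.

Define $F_\sigma=\Phi_i\circ j_i$ on $\Omega_i^s$. Near a point of the
$l$-th stratum that is interior to $\Omega^s_i$, define
$\Phi_{\sigma\tau_l}=\Phi_i\circ H_{il}$, where $H_{ll}=\id$. Extend these
maps homogeneously if $\sigma\neq\emptyset$. By~\eqref{eq:compat} and
Step~1, they do not depend on $i$. The map $F_\sigma$ is PL isometric, since
it is locally the composition of such a map with a folding. Relations (S1)
and (S2) for $\sigma$ follow from those for $\tau_i$, by composing with
$\Phi_i$.

\emph{Step 4: the estimates.} In this step the constants in $\cO(\cdot)$
depend only on $K$ and $q$, and distances are not rescaled. On the box of
$j_i(y)$, the pieces of $\Phi_i$ have linear parts $\cO(\epsilon)$-close to
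that of $J^i_y$, up to composition with $R$. This gives (b), for any
$N_k\geq C_sN_{k+1}$.

For (a), let $y,y'\in\Sigma$ and put $\ell=|\psi_\sigma(y)-\psi_\sigma(y')|$.
We claim that
\begin{equation}\label{eq:lip}
|(F_\sigma-\psi_\sigma)(y)-(F_\sigma-\psi_\sigma)(y')|=\cO(\epsilon\ell).
\end{equation}
Since the $\Phi_i$ are adapted, we have
$|F_\sigma-\lambda_\epsilon\circ\psi_\sigma|=\cO(\epsilon\rho)$. This proves
\eqref{eq:lip} when $\ell\geq r_s\rho/4$.

Suppose that $\ell<r_s\rho/4$. As $\psi_\sigma$ is an embedding and $\rho$
is small, $y$ and $y'$ lie in the same $\Omega^s_i$. The segment from
$j_i(y)$ to $j_i(y')$ has length at most $2\ell$, and has slope
$\cO(\alpha_1)$ in the frame $S^i_y$. So it lies in the box of $j_i(y)$.
Integrating $d\Phi_i$ along it gives
$$
F_\sigma(y')-F_\sigma(y)=J^i_y(j_i(y'))-\psi_\sigma(y)+\cO(\epsilon\ell).
$$
Since $J^i_y(j_i(y'))=\psi_\sigma(y')+\cO(\alpha_1\ell)$, the claim follows.

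For $\sigma=\emptyset$, this is (a). For $\sigma\neq\emptyset$, we also have
$|F_\sigma-\psi_\sigma|=\cO(\epsilon)$ on $\Sigma$. Together with
\eqref{eq:lip}, this shows that the homogeneous extension of
$F_\sigma\circ\psi_\sigma^{-1}-\id$ is $\cO(\epsilon)$-Lipschitz. The
induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $0<\alpha<1$, and take $\eta\leq\alpha$ as in
Proposition~\ref{prop:exact}. Proposition~\ref{prop:approx} gives an
$\eta$-system with $|\psi_\emptyset-f|\leq\alpha$, and
Proposition~\ref{prop:exact} gives a PL isometric map $F$ such that
$$
|F(y)-F(y')|\geq(1-\alpha)\,|\psi_\emptyset(y)-\psi_\emptyset(y')|.
$$
Hence $F$ is an embedding. After a translation, $F$ agrees with
$\psi_\emptyset$ at one point, and then
$|F-\psi_\emptyset|\leq\alpha\operatorname{diam}\psi_\emptyset(P)$. Thus $F$
tends uniformly to $f$ as $\alpha\to0$.
\end{proof}

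\end{document}
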